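\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\def\Q{\mathbb Q}\def\Z{\mathbb Z}\def\C{\mathbb C}\def\R{\mathbb R}
\def\P{\mathbb P}\def\E{\mathbb E}\def\F{\mathbb F}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal P}\newcommand{\cZ}{\mathcal Z}
\newcommand{\cN}{\mathcal N}\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\wt}{wt}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Random polynomials with multiplicative coefficients]{Sharp unconditional irreducibility of random polynomials with multiplicative coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove unconditionally that a polynomial of degree $d$ with random multiplicative coefficients is reducible with probability $O(d^{-1/2}(\log\log d)^{1/4})$. This is the true order of magnitude whenever the number of non-zero coefficients is even. Varj\'u and Xu had obtained $O(d^{-1/2+\e})$ under the Riemann hypothesis for Dedekind zeta functions. We also show that the non-cyclotomic part is irreducible with probability $1-O(\exp(-d^{1-\e}))$.
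\end{abstract}
\maketitle

\section{Introduction}

An integer polynomial of large degree with small random coefficients is expected to be irreducible. For independent coefficients, Breuillard and Varj\'u \cite{BV19} confirmed this under the Riemann hypothesis for Dedekind zeta functions. Bary-Soroker, Koukoulopoulos and Kozma \cite{BSKK} gave an unconditional proof for coefficients uniform on at least $35$ consecutive integers, and Kogler \cite{Kog} recently did so for $0,1$ coefficients.

This paper concerns the two models with dependent coefficients studied by Varj\'u and Xu \cite{VX}. Attach independent uniform signs $X_p$ to the primes. In the \emph{completely multiplicative model}, put $X_{p_1\cdots p_k}=X_{p_1}\cdots X_{p_k}$ for all primes $p_1,\ldots,p_k$, with $X_1=1$. In the \emph{square-free model}, keep these values at square-free integers and put $X_j=0$ elsewhere. In either model, write
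\[
P_y(x)=\sum_{1\le j\le y}X_jx^j .
\]
The number $N_d$ of non-zero coefficients of $P_d$ is not random.

The main theorem of \cite{VX} states that $P_d(x)/x$ is reducible with probability $O_\e(d^{-1/2+\e})$, provided that all Dedekind zeta functions satisfy the Riemann hypothesis. Without this hypothesis, Klurman and Matei \cite{KM} obtained irreducibility with high probability in the completely multiplicative model along a sequence of special degrees. The argument of \cite{Kog} uses the randomness of the polynomial modulo $2$, and $P_d$ has none.

We remove the hypothesis for all degrees and find the optimal error term.

\begin{theorem}\label{th:main}
There are absolute constants $c,C>0$ such that the following holds in both models for all large $d$. If $N_d$ is even, then
\[
c\,\frac{(\log\log d)^{1/4}}{\sqrt d}\le\P[P_d(x)/x\text{ is reducible over }\Z]\le C\,\frac{(\log\log d)^{1/4}}{\sqrt d}.
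\]
If $N_d$ is odd, then this probability is at most $C(\log d)/d$.
\end{theorem}

For comparison, a lower bound of order $d^{-1/2-\e}$ in the square-free model is quoted in \cite{VX}. Theorem \ref{th:main} rests on the fact that reducibility is almost always caused by roots of unity.

\begin{theorem}\label{th:structure}
For every $\e>0$ there is $C=C(\e)$ such that in both models, with probability at least $1-C\exp(-d^{1-\e})$, the polynomial $P_d(x)/x$ is an irreducible polynomial times a possibly empty product of cyclotomic polynomials.
\end{theorem}

There is little room left in the exponent, since every non-empty event has probability at least $2^{-\pi(d)}$. For many degrees, cyclotomic factors of low degree are impossible, and we get an almost sure statement.

\begin{corollary}\label{cr:as}
In the completely multiplicative model, the probability that $P_d(x)/x$ is reducible is $O_b((d^{-1}\log d)^{(b-1)/2})$ if $b\ge3$ and all prime factors of $d$ are at least $b$. It is $O_\e(\exp(-d^{1-\e}))$ if $d$ is prime. Almost surely, $P_d(x)/x$ is irreducible for all but finitely many $d$ coprime to $6$.
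\end{corollary}

We also obtain an unconditional result on the truncated Fekete polynomials considered in \cite{VX}, although with a longer range of primes than in the conditional result there.

\begin{corollary}\label{cr:Fekete}
Let $d$ be large, let $f\ge e^{3d}$, and let $p$ be a uniformly random prime in $(d,f]$. Then $\sum_{a=1}^d\big(\frac ap\big)x^{a-1}$ is reducible with probability $O(d^{-1/2}(\log\log d)^{1/4})$.
\end{corollary}

\subsection{Outline of the proof}
We replace the prime ideal theorem by Fekete's principle \cite{Fek} that a set of capacity less than $1$ contains few complete sets of conjugate algebraic integers.

Let $R=P_d(x)/x$ and $r=d^{1-\e}$. We show that $R$ very likely has a set $\cZ$ of $O(r)$ well isolated roots in the unit disc with $\prod_{z\in\cZ}|z|^{-1}\ge c\sqrt r$. Now change the signs $X_p$ at $s$ primes close to $d$. This barely moves the roots in $\cZ$. If many of the new polynomials have a proper factor of large degree, then many of these factors select the same subset of $\cZ$. An energy computation shows that the product of such factors has discriminant less than $1$ in absolute value when $s/r$ is small, which is impossible. So only $e^{O(r)}$ of the new polynomials have such a factor. There are $e^{cs\log d}$ new polynomials, each with the same law as $R$, and we take $s\approx r/\sqrt{\log d}$.

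Non-cyclotomic factors of low degree are excluded by a union bound and Dobrowolski's theorem, as in Konyagin's work \cite{Kon}. The main term in Theorem \ref{th:main} comes from the roots $\pm1$. We estimate it through the link with critical multiplicative chaos found by Harper \cite{Har}. As in \cite{Har} and \cite{VX}, independence is gained throughout by conditioning on the small primes.

\subsection{Organization of the paper}
The energy argument is in Section \ref{sc:energy}. Section \ref{sc:anti} gives an anti-concentration estimate and treats factors of low degree. The set $\cZ$ is constructed in Section \ref{sc:roots}. Sections \ref{sc:cyclo} and \ref{sc:pm1} deal with roots of unity. The theorems are deduced in Section \ref{sc:thm} and the corollaries in Section \ref{sc:cor}.

\subsection{Notation}
We always take $d$ large and write
\[
L=\log d,\qquad \Delta=d^{-1/2}(\log\log d)^{1/4}.
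\]
Positive constants $c,C$ may vary from line to line. We write $M(A)$ for the Mahler measure of a polynomial, $\|A\|_2$ for the Euclidean norm of its coefficients, and $D(z,\delta)$ for an open disc. For a finite set $K\subset D(0,1)\setminus\{0\}$, put
\[
\wt(K)=\sum_{z\in K}\log\frac1{|z|},\qquad B_K(x)=\prod_{z\in K}\frac{x-z}{1-\bar zx}.
\]
We use freely that $(x,x+y]$ contains $\asymp y/\log x$ primes for large $x$ and $x^{3/4}\le y\le x$, see \cite{Ing}. If $\cP$ is a set of primes in $(\sqrt d,d]$, then
\begin{equation}\label{eq:split}
P_d(x)=Z(x)+\sum_{p\in\cP}X_pP_{d/p}(x^p),
\end{equation}
where $Z$ and the $P_{d/p}$ depend only on the signs at primes outside $\cP$. To \emph{freeze} these primes means to condition on their signs.

\section{Number of reducible perturbations of a fixed polynomial}\label{sc:energy}

This section is deterministic. Its goal is the following bound.

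\begin{proposition}\label{pr:energy}
Let $R$ have degree $n<d$, coefficients in $\{-1,0,1\}$ and $R(0)=1$. Let $k,w,t$ be positive integers with $k+w<n$, and let $1\le H\le d$. Let $\cZ$ be a set of roots of $R$ such that $|z|^t\le d^{-10}$ and $|R'(z)|\ge|z|^t$ for all $z\in\cZ$, and
\begin{equation}\label{eq:hyp}
(k-5t)\wt(\cZ)>n(\log H+7).
\end{equation}
Then there are at most $d^52^{|\cZ|}$ polynomials $E\in\Z[x]$ with $\deg E\le w$ and $\|E\|_2\le H$ such that $R+x^kE$ has coefficients in $\{-1,0,1\}$ and has an irreducible factor with degree in $[wL^2,n/2]$.
\end{proposition}

For measures on $\C$, write
\[
U^\mu(y)=\int\log|y-x|\,d\mu(x),\qquad[\mu,\nu]=\int U^\mu\,d\nu.
\]
All our measures are differences of compactly supported positive measures with continuous potentials. If such a measure $\sigma$ has total mass $0$, then
\begin{equation}\label{eq:Dirichlet}
-[\sigma,\sigma]=\frac1{2\pi}\int_\C|\nabla U^\sigma|^2,
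\end{equation}
see \cite[Chapter I]{Lan}. In particular, the Cauchy--Schwarz inequality holds for $-[\cdot,\cdot]$ on measures of mass $0$.

For a monic square-free $A\in\Z[x]$, let $\mu_{A,\eta}$ be the sum of the uniform probability measures on the circles of radius $\eta$ about the roots of $A$. The circle about $\alpha$ has potential $\log\max(|y-\alpha|,\eta)$. Hence
\begin{equation}\label{eq:disc}
[\mu_{A,\eta},\mu_{A,\eta}]\ge\log|\operatorname{disc}A|+\deg(A)\log\eta\ge\deg(A)\log\eta .
\end{equation}

The next lemma is an instance of the equidistribution of points of small height. The method is that of Favre and Rivera-Letelier \cite{FRL}.

\begin{lemma}\label{lm:equi}
Let $w\ge1$. Let $A\in\Z[x]$ be monic and irreducible of degree $m\in[wL^2,d]$, with $M(A)\le d$. If $\deg E\le w$ and $\|E\|_2\le H$, then
\[
\sum_{A(\alpha)=0}\log\max(|E(\alpha)|,H)\le m(\log H+2).
\]
\end{lemma}

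\begin{proof}
Let $\lambda$ be the uniform probability measure on the unit circle, and put
\[
f(y)=\log^+\frac{|E(y)|}{2H\max(1,|y|)^w}.
\]
This function has compact support and is $d^2$-Lipschitz, and $\int f\,d\lambda\le1/2$. Moreover, $f+w\log^+|y|$ is subharmonic. So $f=U^\beta$ for a measure $\beta\ge-w\lambda$ of mass $0$, and $-[\beta,\beta]=-\int f\,d\beta\le w/2$.

Let $\mu=\mu_{A,d^{-3}}$. We have $[\lambda,\lambda]=0$ and $[\mu,\lambda]=\int\log^+|y|\,d\mu\le L+1$. By \eqref{eq:disc}, $-[\mu-m\lambda,\mu-m\lambda]\le6mL$. Cauchy--Schwarz now gives
\[
\sum_{A(\alpha)=0}f(\alpha)\le1+\int f\,d\mu\le1+\frac m2+\sqrt{3mwL}.
\]
Finally, $\log\max(|E(y)|,H)\le\log(2H)+f(y)+w\log^+|y|$. The sum in the lemma is therefore at most $m\log(2H)+m/2+1+\sqrt{3mwL}+wL$, which suffices as $m\ge wL^2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:energy}]
A polynomial with coefficients in $\{-1,0,1\}$ and constant term $1$ has all its roots in $1/2\le|y|\le2$. By \eqref{eq:hyp} we have $5t<k<d$, so $|z|\le1-1/d$ on $\cZ$. For $z\in\cZ$, put
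\[
a_z=|z|^{k-2t},\qquad b_z=|z|^{2t}.
\]
Let $E\in\C[x]$ satisfy $\deg E\le w$ and $\|E\|_2\le H$. For $a_z\le|y-z|\le2b_z$,
\[
|R(y)+y^kE(y)-R'(z)(y-z)|\le d^3|y-z|^2+2d^2|z|^k<|z|^t|y-z|.
\]
By Rouch\'e's theorem, $R+x^kE$ has exactly one root in $D(z,2b_z)$, and it lies in $D(z,a_z)$. The case $E=0$ shows that the discs $D(z,b_z)$ are disjoint.

Suppose that the conclusion fails. By the pigeonhole principle, there are distinct $E_1,\ldots,E_N$ as in the statement, with $N\ge d^4$, and monic irreducible $A_i\mid R+x^kE_i$, with two further properties. The $A_i$ have a common degree $m\in[wL^2,n/2]$. For each $z\in\cZ$, they have a common number $v_z\in\{0,1\}$ of roots in $D(z,a_z)$. The $A_i$ are distinct, because $A_i=A_j$ implies $A_i\mid E_i-E_j$, and $m>w$.

Put $\theta=m/n\le1/2$, $\eta=10^{-d}$ and $\mu=N^{-1}\mu_{A_1\cdots A_N,\eta}$. Let $\nu$ be the counting measure of the roots of $R+\xi Hx^k$, averaged over $\xi$ in the unit circle. Then $\sigma=\mu-\theta\nu$ has mass $0$. We estimate its energy in two ways.

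First, \eqref{eq:disc} gives $[\mu,\mu]\ge(m/N)\log\eta\ge-1/d\ge-\theta^2n$. By Jensen's formula,
\[
U^\nu(y)=\log\max(|R(y)|,H|y|^k).
\]
The two entries of the maximum agree on the support of $\nu$. Thus
\[
[\nu,\nu]=n\log H+kU^\nu(0)=n\log H.
\]
At a root $\alpha$ of $A_i$ we have $U^\nu(\alpha)=k\log|\alpha|+\log\max(|E_i(\alpha)|,H)$. Within distance $\eta$ of $\alpha$, the function $U^\nu$ increases by at most $1$, since $\exp U^\nu$ is at least $2^{-d}$ at $\alpha$ and is $d^23^d$-Lipschitz on $D(0,3)$. As $|A_i(0)|=1$, the terms $k\log|\alpha|$ sum to $0$, and Lemma \ref{lm:equi} yields $[\mu,\nu]\le m(\log H+3)$. Altogether,
\begin{equation}\label{eq:upper}
-[\sigma,\sigma]=-[\mu,\mu]+2\theta[\mu,\nu]-\theta^2[\nu,\nu]\le\theta^2n(\log H+7).
\end{equation}

Second, the annulus $2a_z<|y-z|<b_z$ is disjoint from the support of $\sigma$ and surrounds mass $v_z-\theta$. The flux of $\nabla U^\sigma$ through the circle of radius $u\in(2a_z,b_z)$ about $z$ is therefore $2\pi(v_z-\theta)$. By Cauchy--Schwarz, the integral of $|\nabla U^\sigma|^2$ over this circle is at least $2\pi(v_z-\theta)^2/u\ge2\pi\theta^2/u$. The annuli are disjoint, so \eqref{eq:Dirichlet} gives
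\[
-[\sigma,\sigma]\ge\theta^2\sum_{z\in\cZ}\log\frac{b_z}{2a_z}\ge\theta^2(k-5t)\wt(\cZ).
\]
This contradicts \eqref{eq:hyp} and \eqref{eq:upper}.
\end{proof}

\section{Anti-concentration estimate}\label{sc:anti}

Here we bound the probability that a polynomial with independent signs takes nearly prescribed values at several points. The result is in the spirit of the comparison between entropy and Mahler measure in \cite{BV20}. It is important for us that the set of exponents is arbitrary.

\begin{proposition}\label{pr:anti}
Let $S\subset\{0,\ldots,h\}$ with $h<d$, and let $E=\sum_{j\in S}\xi_jx^j$ with independent uniform signs $\xi_j$. Let $K\subset D(0,1)\setminus\{0\}$ be finite, and let $\eta_z\ge0$ satisfy
\[
\sum_{z\in K}\frac{\eta_z}{|B_K'(z)||z|^{h+1}}\le d^{-2}.
\]
Then for any $v_z\in\C$,
\[
\P\big[|E(z)-v_z|\le\eta_z\text{ for all }z\in K\big]\le2\exp\big(-c\min(1,\wt(K))|S|\big).
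\]
\end{proposition}

\begin{proof}
Let $B=B_K$, and let $D=\sum D_jx^j$ be half the difference of two independent copies of $E$. The square of our probability is at most the probability that $|D(z)|\le\eta_z$ on $K$. The set $T=\{j:D_j\ne0\}$ is a uniform subset of $S$, and given $T$, the $D_j$ with $j\in T$ are independent uniform signs.

Let $\sum F_jx^j$ be the Taylor series of $D/B$ at $0$. We can write
\[
\frac DB=G+\Pi,\qquad\Pi(x)=\sum_{z\in K}\frac{D(z)}{B'(z)(x-z)},
\]
with a polynomial $G$. On the unit circle, $|B|=1$ and $G$ is orthogonal to $\Pi$, so $\|G\|_2^2\le|T|$. If $|D(z)|\le\eta_z$ on $K$, then the Taylor coefficients of $\Pi$ up to order $h$ are at most $d^{-2}$ in modulus. In that case,
\begin{equation}\label{eq:F}
\sum_{j\in T}|F_j|^2\le(|T|^{1/2}+d^{-3/2})^2\le|T|+1.
\end{equation}

On the other hand, $B(0)F_j=D_j+y_j$, where $y_j$ depends only on $D_0,\ldots,D_{j-1}$. For a uniform sign $\xi$ and any $y\in\C$,
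\[
\E e^{-|\xi+y|^2/2}=e^{-1/2}e^{-|y|^2/2}\cosh(\operatorname{Re}y)\le e^{-1/2}.
\]
Put $b=|B(0)|^2=e^{-2\wt(K)}$. Revealing the signs in order, we get
\[
\E\Big[\exp\Big(-\frac b2\sum_{j\in T}|F_j|^2\Big)\,\Big|\,T\Big]\le e^{-|T|/2}.
\]
So given $T$, the probability of \eqref{eq:F} is at most $2e^{-(1-b)|T|/2}$. The average of this over $T$ is $2((1+e^{-(1-b)/2})/2)^{|S|}$, and the claim follows.
\end{proof}

From now on $R=P_d(x)/x$. Its degree $n$ is not random and satisfies $n=(1+o(1))d$.

\begin{proposition}\label{pr:low}
The probability that $R$ has a non-cyclotomic irreducible factor of degree at most $d/L^6$ is at most $\exp(-cd/L^4)$.
\end{proposition}

\begin{proof}
A possible monic factor $A$ has $|A(0)|=1$, $M(A)\le d$, and all roots in $|y|\le2$. We count such $A$ of degree $m$. For each root $\alpha$, record $j=\lceil m\log^+|\alpha|\rceil$ and the cell containing $\alpha$ in a fixed square grid with cells of diameter $e^{-j}/(2m^2)$. If two polynomials have the same record, then the first $m$ power sums of their roots differ by at most $1/2$. These are integers, so the polynomials are equal. Since $j\le m$ and $\sum j\le m(L+1)$, there are at most $(Cm^5)^me^{2m(L+1)}\le e^{CmL}$ records. This leaves $\exp(Cd/L^5)$ candidates in total.

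Fix an irreducible non-cyclotomic candidate $A$, and let $K$ be its set of roots in $D(0,1)$. Then $\wt(K)=\log M(A)\ge cL^{-3}$ by Dobrowolski's theorem \cite{Dob}. Freeze the primes outside $(d/2,d]$ and apply Proposition \ref{pr:anti} with $\eta_z=0$. We get $\P[A\mid R]\le2\exp(-cd/L^4)$, and we sum over $A$.
\end{proof}

\section{Roots of the random polynomial in the unit disc}\label{sc:roots}

Fix $\e\in(0,1/10)$. Constants in this section may depend on $\e$. Put
\[
r=d^{1-\e},\qquad\rho=e^{-1/r},\qquad\ell=\lceil rL^5\rceil,\qquad\tau=4\lceil\ell L^2\rceil.
\]
For $|z|\le\rho^{1/2}$ we have $|z|^\ell\le\exp(-L^5/2)$, so a factor $|z|^\ell$ absorbs any fixed power of $d$. We now supply the roots required by Proposition \ref{pr:energy}.

\begin{proposition}\label{pr:roots}
With probability at least $1-2\exp(-d^{1-3\e})$, there is a set $\cZ$ of roots of $R$ such that $|z|\le\rho^{1/2}$ and $|R'(z)|\ge|z|^{4\tau}$ for all $z\in\cZ$, and
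\[
|\cZ|\le Cr,\qquad\wt(\cZ)\ge\tfrac12\log r-C.
\]
\end{proposition}

The proof is a variant of Jensen's formula and needs two lemmas. The first says that $R$ is large on the circle of radius $\rho$. Put $T=8\tau/r\asymp L^7$, and let $\lambda_\rho$ be the uniform probability measure on that circle.

\begin{lemma}\label{lm:circle}
With probability at least $1-\exp(-d^{1-3\e})$,
\[
\int\max(\log|R|,-T)\,d\lambda_\rho\ge\tfrac12\log r-C.
\]
\end{lemma}

\begin{proof}
Let $\cP$ be the set of primes in $(d^{1-2\e},r]$, and freeze the others. In \eqref{eq:split}, write $Q_p(x)=P_{d/p}(x^p)$. Norms and inner products below are in $L^2(\lambda_\rho)$. On the circle we have $|Q_p|\le r/p\le d^\e$, and $cr/p\le\|Q_p\|^2\le r/p$.

The integers $ap$ with $p\in\cP$ and $0<|a|<d^{2\e}$ are distinct. Hence the functions $Q_p$ are orthogonal, and so are the functions $|Q_p|^2-\|Q_p\|^2$. It follows that $V=\sum_p|Q_p|^2$ has mean $\asymp r$ and variance at most $Cd^{2\e}r$ with respect to $\lambda_\rho$. So $V\ge cr$ outside a set of measure $d^{-1/2}$. Where $V\ge cr$, the real or the imaginary part of $\sum X_pQ_p$ has variance at least $cr/2$ and summands bounded by $d^\e$. The Berry--Esseen theorem therefore gives
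\begin{equation}\label{eq:BE}
\int\P\big[|P_d(x)|\le y\sqrt r\big]\,d\lambda_\rho(x)\le Cy\qquad(y\ge1/T).
\end{equation}

Use a smooth cutoff to construct $\phi:\C\to\R$ that equals $-2T$ for $|\zeta|\le1/T$, equals $\log|\zeta|$ for $|\zeta|\ge2/T$, lies between these two values elsewhere, and has first and second derivatives $O(T^3)$. Put $\Psi=\int\phi(P_d/\sqrt r)\,d\lambda_\rho$. The integral in the lemma is at least $\Psi+\frac12\log r$, and $\E\Psi\ge-C$ by \eqref{eq:BE}.

Let $\partial_p\Psi$ be the change in $\Psi$ when $X_p$ changes sign. By Taylor's theorem,
\[
|\partial_p\Psi|\le2r^{-1/2}\big|\langle(\nabla\phi)(P_d/\sqrt r),Q_p\rangle\big|+CT^3\|Q_p\|^2/r.
\]
By Bessel's inequality, $\sum_p|\partial_p\Psi|^2\le v:=CT^6d^\e/r$ for every choice of signs. Such a bound implies $\P[\Psi<\E\Psi-1]\le e^{-c/v}$, by concentration on the discrete cube \cite[Theorem 5.3]{BLM}. This proves the lemma.
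\end{proof}

The second lemma says that the set of approximate double roots,
\[
W=\{z:|z|\le\rho,\ |R(z)|\le|z|^{2\tau},\ |R'(z)|\le|z|^{2\tau}\},
\]
is small in the sense of potential theory. Note that $|z|\ge1/3$ on $W$. Put $\kappa=\ell/\tau\asymp L^{-2}$.

\begin{lemma}\label{lm:double}
With probability at least $1-e^{-r}$, there is a finite set $K_0\subset W$ such that $\wt(K_0)\le2\kappa$ and $|B_{K_0}(z)|\le|z|^\ell$ for all $z\in W$.
\end{lemma}

\begin{proof}
Write $\varrho(y,z)=|y-z|/|1-\bar yz|$. Choose a finite, possibly empty, set $K_0\subset W$ that maximizes
\[
\prod_{\{y,z\}\subset K_0,\ y\ne z}\varrho(y,z)\prod_{z\in K_0}|z|^{-\ell}.
\]
It exists because $W$ is compact and $\varrho$ is bounded away from $1$ on $W\times W$. Adding a point does not increase the product, so $|B_{K_0}(z)|\le|z|^\ell$ on $W$. Neither does removing a point, so
\begin{equation}\label{eq:sep}
\prod_{y\in K_0\setminus\{z\}}\varrho(y,z)\ge|z|^\ell\qquad(z\in K_0).
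\end{equation}
We must show that $\wt(K_0)>2\kappa$ is unlikely.

Write $R=f+g$, where $f$ consists of the terms of degree less than $\tau$, and put $\delta_z=|z|^{5\ell}$. For $z\in W$,
\begin{equation}\label{eq:der}
|f'(z)|\le d^3|z|^\tau,\qquad|g'|\le d^3|z|^\tau\ \text{ on }D(z,\delta_z).
\end{equation}
Say that $z$ has type I if $f'$ vanishes somewhere in $D(z,\delta_z)$, and type II otherwise. Each point of $W$ has weight between $1/r$ and $\log3$. So if $\wt(K_0)>2\kappa$, there is $K\subset K_0$ consisting of points of one type, with $\kappa\le\wt(K)\le2$ and $|K|\le2r$.

We will move each $z\in K$ to a point $\tilde z\in D(z,\delta_z)$, obtaining a set $\tilde K$. By \eqref{eq:sep}, distinct $y,z\in K$ satisfy $|y-z|\ge d^{-1}\max(|y|,|z|)^\ell$. Hence the move changes each $\varrho(y,z)$ and each $|z|$ by a factor $1+O(d^{-5})$. Thus $|B'_{\tilde K}(y)|\ge|y|^\ell/2$ on $\tilde K$, and
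\begin{equation}\label{eq:adm}
\kappa/2\le\wt(\tilde K)\le3,\qquad\sum_{y\in\tilde K}\frac{|y|^{2\ell-1}}{|B'_{\tilde K}(y)|}\le d^{-2}.
\end{equation}
Proposition \ref{pr:anti} applies to any set satisfying \eqref{eq:adm}, with $\eta_y=|y|^{h+2\ell}$.

\emph{Type I.} Let $\tilde z\in D(z,\delta_z)$ be a root of $f'$. We claim that $f$ has a critical value $v$ with $|v-f(z)|\le4\delta_z|f'(z)|$; the argument is Smale's \cite{Sma}. We may assume $f'(z)\ne0$. If the claim fails, the branch of $f^{-1}$ taking $f(z)$ to $z$ is univalent on $D(f(z),4\delta_z|f'(z)|)$. By Koebe's theorem its image contains $\tilde z$, which is impossible for a critical point.

By the claim and \eqref{eq:der},
\[
|g(\tilde z)+v|\le|g(\tilde z)-g(z)|+|R(z)|+|v-f(z)|\le6d^3\delta_z|z|^\tau.
\]
Freeze the primes outside $(\tau,\tau+\ell]$. This fixes $f$. Up to terms of degree at least $2\tau$, we have $g=x^\tau(E+G)$, where $G$ is fixed and $E=\sum_{\tau<p\le\tau+\ell}X_px^{p-1-\tau}$. Therefore
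\[
|E(\tilde z)+G(\tilde z)+v\tilde z^{-\tau}|\le|\tilde z|^{3\ell}\qquad(z\in K).
\]
There are at most $e^{5rL}$ ways to choose at most $2r$ pairs $(\tilde z,v)$ of a critical point and a critical value of $f$. For each choice satisfying \eqref{eq:adm}, Proposition \ref{pr:anti} with $h=\ell$ bounds the probability of these inequalities by $2\exp(-c\kappa\ell/L)\le\exp(-crL^2)$. So type I occurs with probability at most $e^{-2r}$.

\emph{Type II.} Factoring $f'$ into linear factors shows that $|f'|\le3|f'(z)|$ on $D(z,\delta_z/d)$. By \eqref{eq:der}, $|R(y)|\le|y|^\tau$ throughout this disc.

For $j\ge1$, fix an $e^{-12j\ell/r}$-dense subset of the annulus $j/r\le\log(1/|y|)\le(j+1)/r$ with at most $Ce^{24j\ell/r}$ points. The union $\cN$ of these sets satisfies $\sum_{y\in\cN}|y|^{25\ell}\le1$. We can choose $\tilde z\in\cN$ with $|\tilde z-z|\le|z|^{6\ell}<\delta_z/d$.

Freeze the primes outside $(\tau/2,3\tau/4]$. Then $f=x^{\tau/2}E+G$, where $G$ is fixed and $E=\sum_{\tau/2<p\le3\tau/4}X_px^{p-1-\tau/2}$. For $y\in\tilde K$, we get
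\[
|E(y)+G(y)y^{-\tau/2}|\le2d|y|^{\tau/2}\le|y|^{\tau/4+2\ell}.
\]
For a given $\tilde K\subset\cN$ satisfying \eqref{eq:adm}, Proposition \ref{pr:anti} with $h=\tau/4$ bounds the probability of this by
\[
2e^{-c\wt(\tilde K)\tau/L}\le2e^{-26\ell\wt(\tilde K)}\le2e^{-\kappa\ell/2}\prod_{y\in\tilde K}|y|^{25\ell}.
\]
The sum over $\tilde K$ is at most $2e^{-\kappa\ell/2}\prod_{y\in\cN}(1+|y|^{25\ell})\le e^{-2r}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:roots}]
Assume the conclusions of both lemmas, and put $B=B_{K_0}$. Let $\cZ$ be the set of roots $z$ of $R$ with $|z|\le\rho+d^{-3}$ and $|R'(z)|\ge|z|^{4\tau}$. Put $\rho_1=\rho+d^{-2}$, and consider the polynomial
\[
Q(x)=R(x)\prod_{z\in\cZ}\frac{\rho_1^2-\bar zx}{\rho_1(x-z)}.
\]
For $|x|\le\rho$, each fraction has modulus at least $\max(1,d^{-2}/|x-z|)$.

We claim that $|Q(x)|\ge|x|^{8\tau}$ if $|x|\le\rho$ and $x\notin W$. By continuity and $|Q|\ge|R|$, we may assume $0<|R(x)|<|x|^{8\tau}$. Then $|x|\ge1/3$ and $|R'(x)|>|x|^{2\tau}$. Since $|R''|\le d^3$ in the unit disc, Rouch\'e's theorem gives a root $z$ of $R$ with $|z-x|\le2|R(x)/R'(x)|\le2|x|^{6\tau}$. It satisfies $|R'(z)|\ge|R'(x)|/2$, so $z\in\cZ$. Hence $|Q(x)|\ge|R'(x)|/(2d^2)\ge|x|^{8\tau}$, as claimed.

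The open set $\Omega=\{x:|x|<\rho,\ |B(x)|>|x|^\ell\}$ contains $0$ and is disjoint from $W$. By the claim,
\[
\psi=\log|Q|-9\kappa^{-1}\log|B|
\]
is harmonic near $\overline\Omega$. Let $u$ be the harmonic function on $D(0,\rho)$ with boundary values $\max(\log|R|,-T)$. Then $u\le L$. At points of $\partial\Omega$ with $|x|=\rho$, we have $\psi\ge\log|Q|\ge u$. At the other points of $\partial\Omega$, we have $|B(x)|=|x|^\ell$, so $\psi\ge\tau\log(1/|x|)\ge L\ge u$. The maximum principle gives $\psi(0)\ge u(0)$, and so
\[
\sum_{z\in\cZ}\log\frac{\rho_1}{|z|}=\log|Q(0)|\ge u(0)-18\ge\tfrac12\log r-C.
\]
This proves the bound on $\wt(\cZ)$. Jensen's formula and Parseval's identity on the circle of radius $\rho^{1/2}$ give
\[
\sum_{z\in\cZ}\log\frac{\rho^{1/2}}{|z|}\le\tfrac12\log\frac1{1-\rho}\le\tfrac12\log(2r).
\]
Subtracting, and using $\log(\rho^{1/2}/\rho_1)\ge1/(3r)$, we get $|\cZ|\le Cr$.
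\end{proof}

\section{Probability of a non-linear cyclotomic factor}\label{sc:cyclo}

Let $\Phi_q$ be the $q$-th cyclotomic polynomial. We show that the factors $\Phi_q$ with $q\ge3$ do not contribute to the main term.

\begin{proposition}\label{pr:cyclo}
For fixed $q\ge3$, we have $\P[\Phi_q\mid R]=O_q(L/d)$. In the completely multiplicative model, we have $\P[\Phi_q\mid R]=O_q((L/d)^{\varphi(q)/2})$. In both models, for every $a>0$ there is $q_0$ such that
\[
\P[\Phi_q\mid R\text{ for some }q>q_0]=O_a(d^{-a}).
\]
\end{proposition}

We use a simple case of an inequality of Hal\'asz \cite{Hal}.

\begin{lemma}\label{lm:Halasz}
If a finite sequence of vectors $a_i\in\Z^m$ contains $N$ disjoint linearly independent $J$-tuples, and the $\xi_i$ are independent uniform signs, then $\P[\sum\xi_ia_i=v]\le(C/N)^{J/2}$ for all $v$.
\end{lemma}

\begin{proof}
The probability is at most $\int_{[0,1]^m}\prod_i|\cos(2\pi a_i\cdot u)|\,du$. Within each tuple, the numbers $a_i\cdot u$ are independent and uniform modulo $1$. By H\"older's inequality, the integral is at most $(\int_0^1|\cos2\pi u|^Ndu)^J$.
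\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:cyclo}]
Let $\zeta$ be a root of $\Phi_q$. We apply the lemma to \eqref{eq:split} in the lattice $\Z[\zeta]$. For fixed $q$ and $j$, there are $\gg d/L$ primes $p\equiv1\bmod q$ in $(d/(j+1),d/j]$, and each contributes $X_pP_j(\zeta)$. The vectors $P_1(\zeta),\ldots,P_J(\zeta)$ are linearly independent if $J\le\varphi(q)$ and $X_1\cdots X_J\ne0$. Taking $J=2$ and $J=\varphi(q)$ gives the first two claims.

For the last claim, fix an integer $J>2a+4$. Equip $\Q(\zeta)$ with the norm given by the root mean square of the absolute values of the conjugates. Roots of unity have norm $1$, and non-zero algebraic integers have norm at least $1$. By comparing volumes, a subspace of dimension at most $J$ contains at most $3^J$ roots of unity.

If $q_0$ is large and $q>q_0$, then each class modulo $q$ contains a proportion at most $3^{-J}/2$ of the primes in $(d/2,d]$. This follows from the Brun--Titchmarsh inequality for $q\le\sqrt d$, and is trivial for larger $q$. So we can greedily select $\gg d/L$ disjoint independent $J$-tuples among the vectors $\zeta^p$. Hence $\P[\Phi_q\mid R]=O_J((L/d)^{J/2})$. Only $q\le2d^2$ can occur, since $\varphi(q)\le d$, and we sum over these.
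\end{proof}

\section{Probability of a root at $1$ or $-1$}\label{sc:pm1}

The main term of Theorem \ref{th:main} comes from the next result.

\begin{proposition}\label{pr:pm1}
For $\omega=\pm1$, we have $\P[P_d(\omega)=0]\le C\Delta$. If $N_d$ is even, then $\P[P_d(1)=0]\ge c\Delta$.
\end{proposition}

For the lower bound, and nowhere else, we use
\begin{equation}\label{eq:Harper}
\E|P_d(1)|^{1/2}\le C\Delta^{-1/2}.
\end{equation}
This is due to Harper \cite{Har} in the square-free model, and to Atherfold, Gerspach and Hamdan \cite[Theorem 1.1]{AGH} in the completely multiplicative model.

We also need some facts about critical Gaussian multiplicative chaos. Fix a smooth, even, positive definite function $\chi\ge0$, supported in $[-1,1]$ and non-increasing on $[0,1]$, with $\chi(0)=1$. Let $\Gamma_T$ be the centred Gaussian process on $\R$ with covariance $2\int_0^T\chi(e^u(v-v'))\,du$. For a bounded interval $J$, put
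\[
\cM_T(J)=\sqrt T\,e^{-T}\int_Je^{\Gamma_T(v)}dv.
\]

\begin{theorem}[Duplantier, Rhodes, Sheffield and Vargas \cite{DRSV1,DRSV2}]\label{th:DRSV}
As $T\to\infty$, $\cM_T(J)$ converges in probability to an almost surely positive limit. Moreover, $\sup_{T\ge1}\E\,\cM_T(J)^{1/2}<\infty$.
\end{theorem}

The following consequence is standard, and we recall its proof.

\begin{lemma}\label{lm:negative}
We have $\sup_{T\ge1}\E\,\cM_T([0,1])^{-2}<\infty$.
\end{lemma}

\begin{proof}
Bounding a function by its value at $0$ plus its total variation gives $\E\max_{[0,1]}e^{-8\Gamma_b}\le e^{Cb}$ for $b\ge1$. Together with Theorem \ref{th:DRSV}, this gives $\P[\cM_T([0,1])\ge c]\ge1/2$ for all $T\ge1$.

Let $\lambda$ be large and $a=\sqrt{\log\lambda}$. It suffices to show that $\cM_T([0,1])\ge1/\lambda$ with probability $1-O(\lambda^{-3})$. For $1\le b\le a+1$, we have $\min_{[0,1]}e^{\Gamma_b}\ge\lambda^{-1/2}$ with this probability. This settles the case $T\le a+1$. Otherwise, write $\Gamma_T(v)=\Gamma_a(v)+\tilde\Gamma_{T-a}(e^av)$ with an independent copy $\tilde\Gamma$. Then
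\[
\cM_T([0,1])\ge e^{-2a}\tilde\cM_{T-a}([0,e^a])\min_{[0,1]}e^{\Gamma_a}.
\]
The masses $\tilde\cM_{T-a}([2j,2j+1])$ are independent. So $\tilde\cM_{T-a}([0,e^a])\ge c$ outside an event of probability $2^{-\lfloor e^a/2\rfloor}\le\lambda^{-3}$.
\end{proof}

We transfer these bounds to the conditional variance of $P_d(\omega)$. The passage to Euler products follows \cite{Har}. For the comparison of random Euler products with Gaussian chaos, see also \cite{SW}.

\begin{lemma}\label{lm:variance}
Let $U$ be large, $\omega=\pm1$, and $I=\int_0^UP_{e^u}(\omega)^2e^{-u}du$. Then $\E I^{-1/2}\le Cy^{-1/2}$, where $y=U/\sqrt{\log U}$.
\end{lemma}

\begin{proof}
Set $X_p=0$ for $p>e^U$, which does not affect $I$. For $1/U\le\sigma\le1/4$, put $m_\sigma(u)=P_{e^u}(\omega)e^{-(1/2+\sigma)u}$. Its Fourier transform is
\[
\hat m_\sigma(v)=\int m_\sigma(u)e^{-ivu}du=\frac{G(s)}s,\qquad s=\tfrac12+\sigma+iv,
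\]
where $G(s)=\sum_jX_j\omega^jj^{-s}$ is a finite Euler product. For either value of $\omega$, its factor at $2$ is bounded above and below in modulus. We have
\begin{equation}\label{eq:primesum}
\sum_{p\le e^U}p^{-1-2\sigma}\cos(v\log p)=\log|\zeta(1+2\sigma+iv)|+O(1).
\end{equation}
With $a_p(v)=p^{-1/2-\sigma}\cos(v\log p)$, it follows that
\begin{equation}\label{eq:Euler}
|G(s)|\asymp|\zeta(2s)|^{\pm1/2}\exp\Big(\sum_{p\le e^U}X_pa_p(v)\Big),
\end{equation}
the sign depending on the model. By \eqref{eq:primesum} and the classical bounds for $\zeta$ and $1/\zeta$ to the right of the $1$-line,
\begin{equation}\label{eq:L1}
\E|G(s)|\le C\sigma^{-1/4}|\zeta(2s)|^{1/4\pm1/2}\le C\sigma^{-1/4}\big(|v|^{-3/4}+\log(2+|v|)\big).
\end{equation}

Put $Y_\sigma(J)=\int_J|\hat m_\sigma|^2$ and $y_\sigma=\sigma^{-1}(\log\sigma^{-1})^{-1/2}$. We claim that
\begin{equation}\label{eq:moments}
\E Y_\sigma([1,4])^{1/2}\le Cy_\sigma^{1/2},\qquad\E Y_\sigma([2,3])^{-2}\le Cy_\sigma^{-2}.
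\end{equation}
Let $J$ and $q$ be the interval and the exponent in either bound. By \eqref{eq:Euler}, $Y_\sigma(J)^q\asymp F:=(\int_J\exp(2\sum X_pa_p(v))\,dv)^q$. As a function of one real variable $X_p$, this satisfies $|F^{(j)}|\le Cp^{-j/2}F$ for $j\le3$. In particular $F(x)=F(0)e^{O(|x|)}$. By Taylor's theorem, replacing $X_p$ by a standard Gaussian $g_p$ multiplies $\E F$ by $\exp(O(p^{-3/2}))$. So we may replace all the $X_p$, as in Lindeberg's method, at the cost of a bounded factor.

By \eqref{eq:primesum}, the process $2\sum g_pa_p(v)$ has covariance $-2\log(\sigma+|v-v'|)+O(1)$ on $[1,4]$. So does $\Gamma_T$ with $T=\log\sigma^{-1}$. By Kahane's convexity inequality \cite{Kah}, a bounded change in the covariance of a continuous centred Gaussian process $\Gamma$ changes $\E(\int_Je^\Gamma)^q$ by a bounded factor. Thus $\E F\asymp y_\sigma^q\,\E\,\cM_T(J)^q$, and \eqref{eq:moments} follows from Theorem \ref{th:DRSV} and Lemma \ref{lm:negative}.

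It suffices to prove $\P[I\le y/\lambda]\le C/\lambda$ for $\lambda\ge2$. Since $I\ge1/2$, we may assume $\lambda\le2U$. Take $\sigma=2(\log\lambda)/U$, so that $y_\sigma\asymp y_{2\sigma}\asymp y/\log\lambda$. Write
\[
m_{2\sigma}=m_{2\sigma}1_{[0,U]}+m_\sigma\psi,\qquad\psi(u)=e^{-\sigma u}1_{u>U}.
\]
Here $|\psi|\le\lambda^{-2}$ and $|\hat\psi(v)|\le\lambda^{-2}/|v|$. In the convolution $\hat m_\sigma*\hat\psi$, split $\hat m_\sigma$ into its parts on and off $[1,4]$. Use Plancherel's theorem for the first part and the bound on $\hat\psi$ for the second. This gives
\[
Y_{2\sigma}([2,3])^{1/2}\le(2\pi I)^{1/2}+C\lambda^{-2}\Xi,
\]
where
\[
\Xi=Y_\sigma([1,4])^{1/2}+\int_\R\frac{|G(\frac12+\sigma+iv)|}{1+v^2}\,dv.
\]
By \eqref{eq:L1} and \eqref{eq:moments}, $\E\Xi\le C\sqrt y$. If $I\le y/\lambda$, then either $\Xi\ge\lambda\sqrt y$ or $Y_{2\sigma}([2,3])\le Cy/\lambda$. By Markov's inequality, these events have probability $O(1/\lambda)$ and $O((\log\lambda)^2/\lambda^2)$ respectively.
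\end{proof}

\begin{proof}[Proof of Proposition \ref{pr:pm1}]
Freeze the primes up to $d^{9/10}$, and write $\P',\E'$ for conditional probability and expectation. By \eqref{eq:split}, $P_d(\omega)=Z+\sum X_pb_p$, where $b_p=P_{d/p}(\omega)$ and $|b_p|\le d^{1/10}$. Put $V=\sum b_p^2$. For each integer $1\le a\le d^{1/20}$, at least $cd/(a^2L)$ of our primes have $\lfloor d/p\rfloor=a$. So $V\ge cdI/L$ with $U=L/20$. Hence $V\ge cd/L$, and Lemma \ref{lm:variance} gives
\begin{equation}\label{eq:V}
\E V^{-1/2}\le C\Delta.
\end{equation}

As $P_d(\omega)\equiv N_d\bmod2$, we may assume that $N_d$ is even. Then
\[
\P'[P_d(\omega)=0]=2\int_{-1/4}^{1/4}e^{2\pi iuZ}\prod_p\cos(2\pi ub_p)\,du.
\]
The primes $p>d/2$ have $b_p=\pm1$, so the range $|u|>d^{-1/3}$ contributes $O(1/d)$. In the remaining range, the product equals $\exp(-2\pi^2u^2V+O(u^4d^{1/5}V))$. Dropping the error in the exponent changes the integral by $O(d^{1/5}V^{-3/2})=O(1/d)$. Therefore
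\begin{equation}\label{eq:LLT}
\P'[P_d(\omega)=0]=\sqrt{2/(\pi V)}\,e^{-Z^2/(2V)}+O(1/d).
\end{equation}
The upper bound follows from \eqref{eq:V}.

Now let $\omega=1$. By symmetry and Khintchine's inequality, $\E'|P_d(1)|^{1/2}\ge c(|Z|^{1/2}+V^{1/4})$. By \eqref{eq:Harper}, \eqref{eq:V} and Markov's inequality, with probability at least $1/2$ we have $|Z|\le C/\Delta$ and $c/\Delta\le\sqrt V\le C/\Delta$. On this event, \eqref{eq:LLT} is at least $c\Delta$.
\end{proof}

\section{Proof of Theorems \ref{th:main} and \ref{th:structure}}\label{sc:thm}

\begin{proof}[Proof of Theorem \ref{th:structure}]
Keep the parameters of Section \ref{sc:roots}, and put
\[
w=\lfloor d/L^8\rfloor,\quad k=n-w-1,\quad t=4\tau,\quad s=\lfloor r/\sqrt L\rfloor,\quad H=2\sqrt s.
\]
Call a polynomial \emph{bad} if it has an irreducible factor with degree in $[wL^2,n/2]$.

Let $\cP$ be the set of primes $p$ with $k\le p-1\le k+w$. These primes exceed $d/2$, and $|\cP|\ge cd/L^9$. For $S\subset\cP$ of size $s$, let $R_S$ be obtained from $R$ by changing the sign of $X_p$ for each $p\in S$. The $R_S$ are distinct, and each has the form $R+x^kE$ with $\deg E\le w$ and $\|E\|_2=H$. Each $R_S$ has the same law as $R$, so
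\[
\P[R\text{ is bad}]=\binom{|\cP|}s^{-1}\E\,|\{S:R_S\text{ is bad}\}|.
\]

Suppose that $R$ has a set $\cZ$ as in Proposition \ref{pr:roots}. We have $k-5t\ge(1-1/L)n$ and $\log H\le\frac12\log r-\frac14\log L+1$. So \eqref{eq:hyp} holds for large $d$. By Proposition \ref{pr:energy}, at most $e^{Cr}$ of the $R_S$ are bad. On the other hand,
\[
\binom{|\cP|}s\ge(|\cP|/s)^s\ge\exp(\e r\sqrt L/2).
\]
Hence $\P[R\text{ is bad}]\le2\exp(-d^{1-3\e})+e^{-r}$.

Since $wL^2\le d/L^6$, Proposition \ref{pr:low} covers the lower degrees. So with probability $1-O(\exp(-d^{1-3\e}))$, every non-cyclotomic irreducible factor of $R$ has degree greater than $n/2$. There is then at most one such factor, counted with multiplicity. As $\e$ can be taken arbitrarily small, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:structure} and Proposition \ref{pr:cyclo} with $a=1$,
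\[
\P[R\text{ is reducible}]=\P[P_d(1)P_d(-1)=0]+O(L/d).
\]
If $N_d$ is odd, then $P_d(\pm1)$ is odd and the first term vanishes. If $N_d$ is even, then that term is $\asymp\Delta$ by Proposition \ref{pr:pm1}.
\end{proof}

\section{Proof of Corollaries \ref{cr:as} and \ref{cr:Fekete}}\label{sc:cor}

\begin{proof}[Proof of Corollary \ref{cr:as}]
Here $d$ is odd and $R\equiv(x^d-1)/(x-1)\bmod2$. The roots of $\Phi_q$ in $\overline\F_2$ have order equal to the odd part $q'$ of $q$. So if $\Phi_q\mid R$, then $q'>1$ and $q'\mid d$, whence $\varphi(q)\ge b-1$. The first claim now follows from Theorem \ref{th:structure} and Proposition \ref{pr:cyclo} with $a=b$.

If $d$ is prime, then $\varphi(q)\ge d-1$. So $R$ has no proper cyclotomic factor, and Theorem \ref{th:structure} gives the second claim. For $b=5$ the first bound is summable in $d$, and the Borel--Cantelli lemma gives the last claim.
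\end{proof}

\begin{proof}[Proof of Corollary \ref{cr:Fekete}]
As in \cite{VX}, it suffices to show that each pattern of the symbols $\big(\frac lp\big)$, for primes $l\le d$, has probability $O(2^{-\pi(d)})$. Theorem \ref{th:main} for the completely multiplicative model then applies.

Put $q=4\prod_{l\le d}l$, the product being over primes, so that $q\le4^{d+1}\le\sqrt f$. By quadratic reciprocity, each pattern corresponds to $2^{-\pi(d)}\varphi(q)$ reduced classes modulo $q$. By the Brun--Titchmarsh inequality, each class contains at most $4f/(\varphi(q)\log f)$ primes up to $f$. There are at least $cf/\log f$ primes in $(d,f]$, and the claim follows.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AGH} C. Atherfold, M. Gerspach and J. Hamdan, \emph{Low moments of sums of extended Rademacher random multiplicative functions}, arXiv:2611.05492.
\bibitem{BSKK} L. Bary-Soroker, D. Koukoulopoulos and G. Kozma, \emph{Irreducibility of random polynomials: general measures}, Invent. Math. 233 (2023).
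\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.
\bibitem{BV19} E. Breuillard and P. P. Varj\'u, \emph{Irreducibility of random polynomials of large degree}, Acta Math. 223 (2019).
\bibitem{BV20} E. Breuillard and P. P. Varj\'u, \emph{Entropy of Bernoulli convolutions and uniform exponential growth of linear groups}, J. Anal. Math. 140 (2020).
\bibitem{Dob} E. Dobrowolski, \emph{On a question of Lehmer and the number of irreducible factors of a polynomial}, Acta Arith. 34 (1979).
\bibitem{DRSV1} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, \emph{Critical Gaussian multiplicative chaos: convergence of the derivative martingale}, Ann. Probab. 42 (2014).
\bibitem{DRSV2} B. Duplantier, R. Rhodes, S. Sheffield and V. Vargas, \emph{Renormalization of critical Gaussian multiplicative chaos and KPZ relation}, Comm. Math. Phys. 330 (2014).
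\bibitem{FRL} C. Favre and J. Rivera-Letelier, \emph{\'Equidistribution quantitative des points de petite hauteur sur la droite projective}, Math. Ann. 335 (2006).
\bibitem{Fek} M. Fekete, \emph{\"Uber die Verteilung der Wurzeln bei gewissen algebraischen Gleichungen mit ganzzahligen Koeffizienten}, Math. Z. 17 (1923).
\bibitem{Hal} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977).
\bibitem{Har} A. J. Harper, \emph{Moments of random multiplicative functions, I: Low moments, better than squareroot cancellation, and critical multiplicative chaos}, Forum Math. Pi 8 (2020).
\bibitem{Ing} A. E. Ingham, \emph{On the difference between consecutive primes}, Quart. J. Math. 8 (1937).
\bibitem{Kah} J.-P. Kahane, \emph{Sur le chaos multiplicatif}, Ann. Sci. Math. Qu\'ebec 9 (1985).
\bibitem{KM} O. Klurman and V. Matei, \emph{Irreducibility of polynomials with random multiplicative coefficients revisited}, arXiv:2511.10359.
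\bibitem{Kog} C. Kogler, \emph{The Odlyzko--Poonen conjecture on irreducibility of random polynomials}, arXiv:2609.26771.
\bibitem{Kon} S. V. Konyagin, \emph{On the number of irreducible polynomials with $0,1$ coefficients}, Acta Arith. 88 (1999).
\bibitem{Lan} N. S. Landkof, \emph{Foundations of modern potential theory}, Springer, 1972.
\bibitem{SW} E. Saksman and C. Webb, \emph{The Riemann zeta function and Gaussian multiplicative chaos: statistics on the critical line}, Ann. Probab. 48 (2020).
\bibitem{Sma} S. Smale, \emph{The fundamental theorem of algebra and complexity theory}, Bull. Amer. Math. Soc. 4 (1981).
\bibitem{VX} P. P. Varj\'u and M. W. Xu, \emph{A random polynomial with multiplicative coefficients is almost surely irreducible}, arXiv:2511.04240.
\end{thebibliography}
\end{document}
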